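\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}

\begin{document}
\pagestyle{plain}

\title{On the theorem of Arasu, Chen and Pott for McFarland difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arasu, Chen and Pott that, for
$m\geqslant 3$, the abelian groups admitting a
$(2^{2m+1}(2^{m-1}+1),2^m(2^m+1),2^m)$-difference set are exactly the groups of
that order having an elementary abelian subgroup of order $2^{2m}$. The proof
compares two estimates for one cubic sum and needs no exponent bound. It also
shows that every such difference set comes from a spread.
\end{abstract}

\maketitle

\section{Introduction}

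A $(v,k,\lambda)$-difference set in a group $G$ of order $v$ is a set $D$ of $k$
elements whose quotients $xy^{-1}$, with $x,y\in D$, represent each non-identity
element of $G$ exactly $\lambda$ times. The general theory can be found in
\cite{BJL}. Among the difference sets constructed by McFarland \cite{Mc} are
those with
\[
v=q^2(q+2),\qquad k=q(q+1),\qquad \lambda=q,
\]
where $q$ is a prime power. His construction requires an elementary abelian
subgroup of order $q^2$, and it is natural to ask whether an abelian group can
do without one. Ma and Schmidt \cite{MS1,MS2} studied this question under a
self-conjugacy assumption. They showed that the subgroup is necessary for odd
$q$, and that for even $q\geqslant4$ the Sylow $2$-subgroup has exponent at most
$4$. For $q=4$ the subgroup is not necessary \cite{AS,DJ}. The remaining even
values $q=2^m$ were settled by Arasu, Chen and Pott \cite{ACP}, who proved

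\begin{thm}\label{main}
Let $m\geqslant3$ and let $G$ be an abelian group of order
$2^{2m+1}(2^{m-1}+1)$. Then $G$ has a
$(2^{2m+1}(2^{m-1}+1),2^m(2^m+1),2^m)$-difference set if and only if it has an
elementary abelian subgroup of order $2^{2m}$.
\end{thm}

The proof in \cite{ACP}, which is the only earlier one known to us, starts from
the exponent bound of Ma and Schmidt and cuts $D$ into building sets. It goes on
with a computation in $(\Z/4\Z)^3$, an analysis of two types of transversals,
and a case-by-case treatment of Frattini subgroups. We keep the cutting of $D$
and replace all the rest, including the exponent bound, by one observation. Let
$r_i(g)$ count the representations of $g$ as a quotient in the $i$-th building
set. Then
\[
\sum_{i}\sum_{g\ne1}r_i(g)\,(r_i(g)-2)\,(q-r_i(g))
\]
is at most $0$ when one sums first over $g$, and at least $0$ when one sums first
over $i$. Equality forces $r_i(g)\in\{0,2,q\}$, and a count then splits each
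building set into two cosets. Apart from basic facts on characters, the only
result we quote is a classical divisibility lemma of Turyn.

Section 2 fixes notation and passes from difference sets to building sets.
Section 3 deals with a single building set and Section 4 with the whole family.
Theorem~\ref{main} is deduced in Section 5.

\section{Preliminaries}

Throughout, $m\geqslant3$, $q=2^m$ and $n=q/2$. All groups are finite, abelian
and written multiplicatively.

\subsection{Characters and group algebras}

A subset $X$ of a group $G$ also stands for the sum of its elements in $\C[G]$,
and $X^{(-1)}$ for the sum of their inverses. The character group of $G$ is
$\widehat G$. By Fourier inversion, the coefficient of $g$ in $Z\in\C[G]$ is
$|G|^{-1}\sum_{\chi\in\widehat G}\chi(Z)\chi(g^{-1})$, so $Z$ is determined by its
character values. A $(q^2(q+2),q(q+1),q)$-difference set is a subset $D$ of a
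group $G$ of order $q^2(q+2)$ with
\begin{equation}\label{DD}
DD^{(-1)}=q^2+qG.
\end{equation}
For $E\subseteq G$ we write $r_E(g)=|E\cap gE|$ for the coefficient of $g$ in
$EE^{(-1)}$. Note that $r_E(g)=r_E(g^{-1})$ and
$r_E(x^{-1}y)=|x^{-1}E\cap y^{-1}E|$.

Here is Turyn's lemma \cite{T}; see also \cite[Chapter VI]{BJL}. It holds because,
under its hypothesis, complex conjugation fixes every prime ideal above $2$.

\begin{lem}\label{turyn}
Let $\zeta$ be a primitive $2^aw$-th root of unity, where $w$ is odd and some
power of $2$ is congruent to $-1$ modulo $w$. If $z\in\Z[\zeta]$ and $2^{2b}$
divides $z\overline z$, then $2^b$ divides $z$ in $\Z[\zeta]$.
\end{lem}

\subsection{Building sets}

The sets $E_1,\dots,E_n$ of the next lemma are building sets in the sense of
Davis and Jedwab \cite{DJ}. The reduction is that of \cite[Lemma 2.3]{ACP}, where
the Sylow $2$-subgroup is assumed to have exponent at most $4$. We prove it
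without that assumption.

\begin{lem}\label{bset}
Let $D$ be a $(q^2(q+2),q(q+1),q)$-difference set in $G=K\times H$, where
$|K|=2q^2$ and $|H|=n+1$. The elements $h_0,\dots,h_n$ of $H$ can be numbered so
that $D=\sum_{i=0}^nh_iE_i$ with subsets $E_i$ of $K$ satisfying the following,
where $r_i=r_{E_i}$.
\begin{itemize}
\item[(a)] $E_0$ is a coset of a subgroup $N$ of order $q$.
\item[(b)] For $1\leqslant i\leqslant n$ we have $|E_i|=2q$, and
$|\chi(E_i)|\in\{0,q\}$ for all non-principal $\chi\in\widehat K$.
\item[(c)] The sum $r_1(g)+\dots+r_n(g)$ is $q$ for $g\in K\setminus N$ and $0$
for $g\in N\setminus\{1\}$.
\end{itemize}
\end{lem}

\begin{proof}
Write $D=\sum h_iE_i$ with $E_i\subseteq K$. The part of \eqref{DD} supported on
$K$ is
\begin{equation}\label{EE}
\sum_{i=0}^nE_iE_i^{(-1)}=q^2+qK.
\end{equation}
Since $2^{m-1}\equiv-1\pmod{n+1}$, Lemma~\ref{turyn} and \eqref{DD} show that $q$
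divides every character value of $D$. For $\chi\in\widehat K$ we have
$(n+1)\chi(E_i)=\sum_{\phi\in\widehat H}(\chi\phi)(D)\phi(h_i^{-1})$, and $n+1$ is
odd. Hence $e_i=\chi(E_i)/q$ is an algebraic integer.

If $\chi$ is principal, then $\sum e_i=q+1$, and $\sum e_i^2=2q+1$ by \eqref{EE}.
Thus $\sum(e_i-2)=-1$ and $\sum(e_i-2)^2=1$. So one of the sets, which we call
$E_0$, has size $q$ and the others have size $2q$.

If $\chi$ is non-principal, then $\sum|e_i|^2=1$ by \eqref{EE}, so
$|e_i|\leqslant1$. The algebraic conjugates of $e_i$ come from odd powers of
$\chi$, which are non-principal, so they obey the same bound. Their product is a
rational integer, and therefore $|e_i|\in\{0,1\}$ for all $0\leqslant i\leqslant
n$. This proves (b).

Take $x\in E_0$ and let $N$ be generated by $x^{-1}E_0$. The value
$\chi(x^{-1}E_0)$ is a sum of $q$ roots of unity, one of which is $1$. It equals
$q$ if $\chi$ is principal on $N$. Otherwise its absolute value is less than $q$,
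so it is $0$. Hence $x^{-1}E_0=(q/|N|)N$, which gives (a). Now
$E_0E_0^{(-1)}=qN$, and (c) follows from \eqref{EE}.
\end{proof}

\section{Subsets with character sums of absolute value $0$ or $q$}

In this section $K$ is a group of order $2q^2$, and $E$ is a subset of size $2q$
with $|\chi(E)|\in\{0,q\}$ for all non-principal $\chi\in\widehat K$. We write
$r=r_E$. Our first lemma bounds the third moment of $r$. It uses the convolution
identity for a $0,1$-valued function, a familiar tool in the Fourier analysis of
Boolean functions.

\begin{lem}\label{cubic}
$\displaystyle\sum_{g\ne1}r(g)\,(r(g)-2)\,(q-r(g))\leqslant0$.
\end{lem}

\begin{proof}
Let $S=\{\chi\in\widehat K:|\chi(E)|=q\}$. This set is closed under inversion and
does not contain the principal character. Put
$\sigma(g)=\sum_{\chi\in S}\chi(g)$. Fourier inversion applied to $EE^{(-1)}$
gives $r=2+\sigma/2$, and $r(1)=2q$ gives $|S|=4q-4$. By orthogonality,
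\[
\sum_{g\in K}\sigma(g)=0,\qquad \sum_{g\in K}\sigma(g)^2=2q^2|S|,\qquad
\sum_{g\in K}\sigma(g)^3=2q^2t,
\]
where $t$ is the number of pairs $(\alpha,\beta)\in S\times S$ with
$\alpha\beta\in S$.

Fix $\chi\in S$. Again by orthogonality,
\[
\sum_{\alpha\beta=\chi}\alpha(E)\beta(E)
=\sum_{x,y\in E}\chi(y)\sum_{\alpha\in\widehat K}\alpha(xy^{-1})=2q^2\chi(E).
\]
The two terms on the left in which $\alpha$ or $\beta$ is principal add up to
$4q\chi(E)$. The other terms therefore have a sum of absolute value $q^2(2q-4)$.
Each of them has absolute value $q^2$ if $\alpha,\beta\in S$ and vanishes
otherwise. So at least $2q-4$ pairs in $S\times S$ have product $\chi$, and
$t\geqslant(2q-4)|S|$.

Since $8r(r-2)(q-r)=-\sigma^3+(2q-8)\sigma^2+(8q-16)\sigma$, we obtain
\[
\sum_{g\in K}r(g)\,(r(g)-2)\,(q-r(g))=\frac{q^2}{4}\bigl((2q-8)|S|-t\bigr)
\leqslant-q^2|S|=-4q^2(q-1).
\]
The term $g=1$ equals $2q(2q-2)(-q)=-4q^2(q-1)$, and the lemma follows.
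\end{proof}

The second lemma describes $E$ when every term of this sum vanishes. The element
$E^2E^{(-1)}$ was already used in \cite[Lemma 4.3]{ACP}, and the splitting into
two halves is in the spirit of Shrikhande's characterization of the lattice
graphs \cite{Sh}. For elementary abelian $2$-groups, a related description of
sets with such character sums was obtained by Xie, Xu and Xu \cite{XXX} by other
means.

\begin{lem}\label{cosets}
Suppose that $r(g)\in\{0,2,q\}$ for all $g\ne1$. Then $E$ is a disjoint union
$xA\cup yB$, where $A$ and $B$ are subgroups of order $q$ with $A\cap B=\{1\}$,
and $r(g)=q$ for all $g\ne 1$ in $A\cup B$.
\end{lem}

\begin{proof}
Let $P=\{g:r(g)=q\}$, and put $P_x=P\cap x^{-1}E$ for $x\in E$. Call $x,y\in E$
\emph{remote} if $r(x^{-1}y)=2$. Comparing character values gives
$E^2E^{(-1)}=q^2E+3qK$. Taking the coefficient of $x\in E$ and removing
$r(1)=2q$, we get
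\[
\sum_{y\in E\setminus\{x\}}r(x^{-1}y)=q^2+q.
\]
The $2q-1$ terms are positive, so each is $2$ or $q$. Hence $q-1$ of them equal
$q$ and $q$ of them equal $2$. That is, $|P_x|=q-1$ and $x$ is remote from exactly
$q$ elements. Each $g\in P$ lies in $q$ of the $2q$ sets $P_x$, so $|P|=2q-2$.

If $x$ and $y$ are remote, then $|P_x\cap P_y|\leqslant1$, because
$x^{-1}E\cap y^{-1}E$ has two elements and one of them is $1\notin P$. If $x$ and
$x'$ are both remote from $y$, then $P_x$ and $P_{x'}$ each contain at least
$q-2$ of the $q-1$ elements of $P\setminus P_y$, so
\begin{equation}\label{near}
|P_x\cap P_{x'}|\geqslant q-3>1.
\end{equation}
In particular $x$ and $x'$ are not remote.

Let $Y$ consist of the $q$ elements remote from some fixed element of $E$, and
let $X=E\setminus Y$. No two elements of $Y$ are remote, so each of them is
remote from all $q$ elements of $X$. This accounts for all remote pairs. Thus
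\[
x^{-1}X=\{1\}\cup P_x\quad(x\in X),\qquad y^{-1}Y=\{1\}\cup P_y\quad(y\in Y).
\]
By \eqref{near}, $r_X(x^{-1}x')\geqslant q-2$ for all $x,x'\in X$, and likewise for
$Y$. An element $g\in P_x\cap P_y$ with $x\in X$ and $y\in Y$ would therefore give
$q=r(g)\geqslant r_X(g)+r_Y(g)\geqslant2q-4$, contrary to $q\geqslant8$.

Hence $P$ is the disjoint union of $P_x$ and $P_y$ for all $x\in X$ and $y\in Y$.
It follows that $A=x^{-1}X$ does not depend on $x\in X$. For $a=x^{-1}x'\in A$ we
have $a^{-1}A=(x')^{-1}X=A$, so $A$ is a subgroup. In the same way $B=y^{-1}Y$ is
a subgroup, and $A\setminus\{1\}$ and $B\setminus\{1\}$ partition $P$.
\end{proof}

\section{Building sets and spreads}

We return to the notation of Lemma~\ref{bset}. Condition (c) yields the
inequality opposite to Lemma~\ref{cubic}, by way of the identity behind
Chebyshev's sum inequality.

\begin{lem}\label{values}
For $1\leqslant i\leqslant n$ and $1\ne g\in K$ we have $r_i(g)\in\{0,2,q\}$.
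\end{lem}

\begin{proof}
If $1\ne g\in N$, all $r_i(g)$ are $0$. Let $g\in K\setminus N$ and write
$a_i=r_i(g)$ and $b_i=a_i(q-a_i)$. The numbers $a_1,\dots,a_n$ are non-negative,
with sum $q$ and mean $2$. Therefore
\begin{equation}\label{cheb}
\begin{split}
n\sum_{i=1}^na_i(a_i-2)(q-a_i)&=\sum_{i<j}(a_i-a_j)(b_i-b_j)\\
&=\sum_{i<j}(a_i-a_j)^2(q-a_i-a_j),
\end{split}
\end{equation}
and every term of the last sum is non-negative. By Lemma~\ref{cubic}, applied to
each $E_i$, the sum of \eqref{cheb} over all $g\in K\setminus N$ is at most $0$.
Hence, for every such $g$, we have $a_i+a_j=q$ whenever $a_i\ne a_j$.

If the $a_i$ are all equal, they equal $2$. If not, the largest and the smallest
add up to $q$, so the other $n-2$ are $0$. As $n\geqslant3$, the smallest is then
$0$ and the largest is $q$.
\end{proof}

By Lemmas~\ref{cosets} and~\ref{values}, we can write
\[
E_i=x_iA_i+y_iB_i\qquad(1\leqslant i\leqslant n)
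\]
with subgroups $A_i$ and $B_i$ as in Lemma~\ref{cosets}. A \emph{spread} of a
group $L$ of order $q^2$ is a family of $q+1$ subgroups of order $q$ that meet
pairwise trivially. Since $(q+1)(q-1)=q^2-1$, the members of a spread cover $L$,
and the product of any two of them is $L$.

\begin{cor}\label{spread}
The subgroups $N,A_1,B_1,\dots,A_n,B_n$ form a spread of a subgroup $L$ of $K$ of
order $q^2$.
\end{cor}

\begin{proof}
If $1\ne g\in A_i\cup B_i$, then $r_i(g)=q$. By Lemma~\ref{bset}(c), $g\notin N$
and $r_j(g)=0$ for all $j\ne i$. So the $q+1$ subgroups meet pairwise trivially,
and $L=A_1B_1$ has index $2$ in $K$. The quotients of elements of $x_1A_1$ by
elements of $y_1B_1$ fill the coset $x_1y_1^{-1}L$. Since $x_1A_1$ and $y_1B_1$ are
disjoint, this coset is $K\setminus L$. Thus $r_1$ is positive on $K\setminus L$.
But $r_1$ vanishes on the non-identity elements of $N$ and of $A_i$ and $B_i$ for
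$i\geqslant2$, so these subgroups lie in $L$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Two classical arguments finish the proof. One shows that a group with a spread
is elementary abelian (see Andr\'e \cite{An}), and the other is McFarland's
construction \cite{Mc} (see also Dillon \cite{Di}).

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $G$ contains a difference set with the given parameters. By
Corollary~\ref{spread}, $G$ has a subgroup $L$ of order $q^2$ with a spread. Let
$g\in L$ lie in the member $U$, and take an element $u$ of order $2$ in another
member. Then $gu\notin U$, so $gu$ lies in a member $U'\ne U$. Hence
$g^2=(gu)^2\in U\cap U'=\{1\}$, and $L$ is elementary abelian.

Conversely, let $L$ be an elementary abelian subgroup of $G$ of order $q^2$.
Identifying $L$ with $\F_q^2$, the one-dimensional subspaces form a spread. Take
any spread $U_0,\dots,U_q$ of $L$ and elements $g_0,\dots,g_q$ in distinct cosets
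of $L$, and put
\begin{equation}\label{mcf}
D=g_0U_0+g_1U_1+\dots+g_qU_q.
\end{equation}
The $g_j$ represent all but one of the $q+2$ elements of $G/L$, so each
non-identity element of $G/L$ is $g_jg_l^{-1}L$ for exactly $q$ pairs $(j,l)$.
Therefore
\[
DD^{(-1)}=q\sum_jU_j+\sum_{j\ne l}g_jg_l^{-1}L=q(q+L)+q(G-L)=q^2+qG,
\]
which is \eqref{DD}.
\end{proof}

The argument also recovers the uniqueness of the construction, noted at the end
of \cite{ACP}. Indeed, we have shown that every difference set with these
parameters in an abelian group is
$h_0E_0+\sum_{i=1}^n(h_ix_iA_i+h_iy_iB_i)$, where $E_0$ is a coset of $N$. Since
$x_iA_i$ and $y_iB_i$ are disjoint and $A_iB_i=L$, we have $x_iL\ne y_iL$. So the
$q+1$ pieces lie in distinct cosets of $L$, and the difference set has the form
\eqref{mcf}.

\end{document}
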